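\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\vD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
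\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}

\title{Recollement for Equivariant $\D$-Modules and Hamiltonian Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a reductive group $G$ act on a smooth variety $X$. McGerty and Nevins showed that a closed union of Kirwan--Ness strata of $T^*X$ defines a recollement of twisted $\D$-modules on $X/G$. For affine $X$ we determine all the singular support conditions that do so: up to equivalence, they are those preserved by the Hamiltonian flows of $G$-invariant functions. The criterion globalizes to varieties with a good quotient. The six functors always take coherent complexes to complexes with coherent cohomologies. They preserve compactness and coherence exactly when a single complex is bounded, and for linear torus actions we identify this last condition with lopsidedness of a subset of a cube.
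\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a complex reductive group acting on a smooth variety $X$. On a variety, restriction of arbitrary $\D$-modules to an open subset has a left adjoint only in trivial cases. Drinfeld and Gaitsgory \cite{DG} found that stacks behave better. McGerty and Nevins \cite[Theorems 1.1 and 1.2]{MN} proved a microlocal version: removing a closed union of Kirwan--Ness (KN) strata from $T^*X$ gives a recollement of $\D$-modules on $X/G$, whose functors preserve compactness and coherence.

\vspace{.5em}

In this paper we replace the KN hypothesis, for affine $X$, by a necessary and sufficient condition for the recollement to exist. The condition involves no stability parameter and no Morse function.

\subsection{$\D$-Modules and Flow-Stable Supports}
Fix a $G$-invariant character $c$ of $\fg$. Let $\bD=\D(X/G,c)$ be the unbounded dg category of $c$-twisted $\D$-modules on $X/G$, as in \cite{MN}, and let $\cC$ be its heart. A {\em support condition} is a closed, conical, $G$-stable subset $K\subseteq T^*X$. Write $\cC_K$ for the category of modules whose coherent submodules have singular support in $K$, and $\bD_K$ for the category of complexes with cohomologies in $\cC_K$. The microlocal category of $T^*X\smallsetminus K$ is the quotient $\bD/\bD_K$. An object of any of these categories {\em has coherent cohomologies} if each cohomology object is Noetherian, and is {\em coherent} if it is also bounded.

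The category $\bD_K$ determines, and is determined by, the set
\[
K_c=\bigcup\big\{SS(M)\;\big|\; M\in\cC_K \text{ coherent}\big\}\subseteq K\cap\mu^{-1}(0),
\]
where $\mu:T^*X\to\fg^*$ is the moment map. Any criterion must therefore be a condition on $K_c$.

\begin{defn}
Suppose $X$ is affine. A closed subset $K\subseteq T^*X$ with radical ideal $I_K$ is {\em flow-stable} if $\{f,I_K\}\subseteq I_K$ for all $f\in\C[T^*X]^G$. An irreducible, flow-stable, coisotropic subvariety of $T^*X$ contained in $\mu^{-1}(0)$ is called {\em basic}.
\end{defn}

Closed unions of KN strata are flow-stable (Lemma \ref{lem:KN}). So are their irreducible components, their unions and intersections for different stability conditions, and the preimages of closed Poisson subvarieties of $T^*X/\!\!/G$. There are only finitely many basic subvarieties, and Proposition \ref{prop:dim} lists them.

\subsection{The Recollement Criterion}
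Let $K_0\subseteq K$ be support conditions. The quotient functor $j^*:\bD/\bD_{K_0}\to\bD/\bD_K$ and the inclusion $i_*$ of its kernel always have right adjoints $j_*$ and $i^!$. Our main result is the following.

\begin{thm}\label{thm:main}
Suppose that $X$ is affine and that $K_0$ is flow-stable (for example, empty). The following are equivalent.
\begin{enumerate}
\item The functor $j^*$ has a left adjoint $j_!$.
\item Both $j^*$ and $i_*$ have left adjoints, and there is a recollement
\[
\xymatrix{
\bD_K/\bD_{K_0} \ar[r]^{i_*} &
\bD/\bD_{K_0} \ar@/^1pc/[l]^{i^!}\ar@/_1.3pc/[l]_{i^*} \ar[r]^{j^*}
& \bD/\bD_K. \ar@/^1pc/[l]^{j_*}\ar@/_1.3pc/[l]_{j_!}}
\]
\item The functor $j_*$ takes coherent objects to objects with coherent cohomologies.
\item The set $K_c$ is closed and flow-stable.
\item The set $K_c$ is a union of basic subvarieties.
\end{enumerate}
If $K$ is flow-stable, these conditions hold for every $c$. Whenever they hold, all six functors take coherent objects to objects with coherent cohomologies.
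\end{thm}

In particular, only finitely many of the categories $\bD_K$ belong to a recollement. We do not assume that $\mu$ is flat. Taking $K_0$ to be an unstable locus, we obtain all recollements by support conditions of the microlocal categories attached to quiver varieties and hypertoric varieties.

\begin{corollary}\label{cor:good}
Let $X$ be a smooth $G$-variety with a good quotient $X\to Y$, where $Y$ is separated, and let $K_0=\emptyset$. If $K$ is flow-stable over every affine open subset of $Y$, then the recollement exists, and its functors take coherent objects to objects with coherent cohomologies. Conversely, if $j_!$ exists over every affine open subset of $Y$, then $\bD_K=\bD_{K^\flat}$ for a support condition $K^\flat$ that is flow-stable over every such subset.
\end{corollary}

\subsection{Compactness and Coherence}
Take $X$ affine and $K_0=\emptyset$. Borrowing a term from \cite{DG}, we call a flow-stable $K$ {\em truncative} if all six functors preserve compactness and coherence. This is the full conclusion of \cite[Theorem 1.1]{MN}. The category $\bD$ has a compact generator $\bP$, and there is only one obstruction.

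\begin{thm}\label{thm:bounded}
A flow-stable support condition is truncative if and only if $i^*\bP$ is cohomologically bounded.
\end{thm}

We compute the obstruction when $X=\mathbb{A}^n$ and $G\subseteq\Gm^n$ is a subtorus. For $s\in\{0,1\}^n$, let $\sL_s\subset T^*X$ be the Lagrangian subspace on which $\xi_i=0$ if $s_i=0$ and $x_i=0$ if $s_i=1$. A subset $S\subseteq\{0,1\}^n$ is {\em lopsided} \cite{La} if, whenever its intersection with a face of the cube is preserved by the antipodal map of that face, the intersection is empty or the whole face.

\begin{thm}\label{thm:torus}
Let $K\subseteq T^*\mathbb{A}^n$ be a flow-stable support condition, and put $S=\{s\,|\,\sL_s\not\subseteq K\}$. Then $K$ is truncative if and only if, for each $z\in\C^n=\operatorname{Lie}(\Gm^n)^*$ that restricts to $c$, the projection of $S$ to the coordinates $\{i\,|\,z_i\in\Z\}$ is lopsided. For $c=0$, this says that $S$ is lopsided.
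\end{thm}

Thus boundedness can fail. An example is $K=\{x=0\}\cup\{\xi=0\}$ for the scaling action on $\mathbb{A}^2$, with $c=0$. On the other hand, there are truncative sets that do not come from the KN stratification of any character and norm (Remark \ref{rem:corner}).

\subsection{Antecedents and Open Questions}
Besides \cite{DG, MN}, adjoints to restriction to the semistable locus appear in \cite{BPW}. Gunningham \cite{Gu1, Gu2} constructed recollements for $\fg/G$ from a partition of the commuting variety.

The heart of our proof is Theorem \ref{thm:prime}, which recovers the singular support of a prime quotient from that of any faithful module. Its closest relative is a theorem of Losev \cite[Theorem 1.1]{Lo}. That theorem concerns supports in the affine quotient and assumes that the symplectic leaves have finite algebraic fundamental groups. We make no such assumption, and we need supports in $T^*X$ itself, since the quotient does not distinguish KN strata. The irreducibility assertion of Theorem \ref{thm:prime} is a version of a result of Ginzburg \cite{Gi}.

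Proposition \ref{prop:gen} is essentially known. The generator is due to Bellamy, Gunningham and Raskin \cite{BGR} for $c=0$, and for linear actions finite length of the regular bimodule is in \cite[Theorem 1.3]{Lo}. The use of holonomicity for this purpose, and of the Hilbert--Mumford criterion in Proposition \ref{prop:dim}, follow ideas of \cite{Lo}. The limit of tensor powers in Proposition \ref{prop:triangle} is a construction from almost ring theory; see \cite{HS}.

Two questions remain open. We give no criterion for varieties without a good quotient, so we do not recover \cite{MN} in that generality. Remark \ref{rem:elliptic} shows that global functions cannot supply such a criterion. Also, outside the setting of Theorem \ref{thm:torus}, we have no geometric form of the condition in Theorem \ref{thm:bounded}.

\subsection*{Conventions}
The ground field is $\C$. From \cite{MN} we use only the definitions and the formal properties of dg quotients in its Section 3. Except in Section \ref{sec:good}, $X$ is affine of pure dimension $n$. We put $R=\C[T^*X]$ and write $\pi:T^*X\to\Spec R^G$ for the quotient map. For a rational $G$-module $M$ and a finite-dimensional one $V$, we put $M_V=\Hom_G(V,M)$.

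\section{Equivariant Geometry over a Symplectic Leaf}
This section contains the symplectic geometry and the commutative algebra that we need.

\subsection{Flow-Stable Subsets}
In characteristic zero, a derivation that preserves an ideal of $R$ preserves the minimal primes over it. Hence the zero set of any ideal stable under $\{R^G,-\}$ is flow-stable. So are finite unions, intersections and irreducible components of flow-stable sets.

\begin{lemma}\label{lem:KN}
A closed union of KN strata is flow-stable.
\end{lemma}
\begin{proof}
A stratum has the form $G\cdot Y_\beta^{ss}$, with $Y_\beta^{ss}$ open in the attracting locus $Y_\beta$ of a cocharacter $\beta$. The set $Y_\beta$ is cut out by the $\beta$-semi-invariants whose weights have one fixed sign, and $\{f,-\}$ preserves weights for $f\in R^G$. So $Y_\beta$ is flow-stable, and so is $\overline{Y_\beta^{ss}}$, a union of its components. Intersecting the $G$-translates of the ideal of $\overline{Y_\beta^{ss}}$ shows that the closure of the stratum is flow-stable. A closed union of strata is a finite union of such closures.
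\end{proof}

\subsection{Coisotropic Subvarieties}
For $H\subseteq G$, let $O_H$ be the set of points of $\mu^{-1}(0)$ with closed orbit and stabilizer $H$. By Luna's slice theorem, $\pi(O_H)$ is the Hamiltonian reduction of an open subset of $(T^*X)^H$ by a free action of $N_G(H)/H$. The connected components of the sets $\pi(O_H)$ are the symplectic leaves of $\pi(\mu^{-1}(0))$ (cf.\ \cite[Section 2.3]{Lo}). They are conical and finite in number. The form $\omega_\cL$ of a leaf $\cL$ pulls back to the restriction to $O_H$ of the form $\omega$ of $T^*X$.

A closed Poisson subvariety of $\pi(\mu^{-1}(0))$ is a union of leaves. We write $\partial_d$ for the union of the leaves of dimension less than $d$. It is closed, and $\pi^{-1}(\partial_d)$ is a flow-stable support condition.

\begin{prop}\label{prop:dim}
Let $C\subseteq\mu^{-1}(0)$ be closed and irreducible, with generic point mapping to the leaf $\cL$. If $C$ is coisotropic, then
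\begin{equation}\label{eq:dim}
\codim_{T^*X} C=n-\dim\pi(C)+\tfrac12\dim\cL.
\end{equation}
The basic subvarieties are the closures of the irreducible components of dimension $n+\frac12\dim\cL$ of the sets $\mu^{-1}(0)\cap\pi^{-1}(\cL)$.
\end{prop}
\begin{proof}
We first show that $\omega=\pi^*\omega_\cL$ generically on $C$, whether or not $C$ is coisotropic. Say $\cL\subseteq\pi(O_H)$. For a cocharacter $\lambda$ of a fixed maximal torus, consider the variety of tuples
\[
(p,g,g',p')\in C\times G\times G\times O_H\quad\text{with}\quad \lim_{t\to0}\lambda(t)gp=g'p'.
\]
By the Hilbert--Mumford criterion, the images of these countably many varieties cover $C\cap\pi^{-1}(\cL)$. So one of them has a smooth irreducible subvariety $C'$ dominating $C$. The pullback of $\omega$ to $C'$ along $\lambda(t)gp$ is independent of $t\neq0$, hence equals the pullback along $g'p'$. Since $\mu(p)=\mu(p')=0$, the pullbacks along $p$ and $gp$ agree, as do those along $p'$ and $g'p'$. As $\pi(p)=\pi(p')$, the claim follows.

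Now let $C$ be coisotropic and $p\in C$ general. Let $W$ be the span of $T_pC$ and the Hamiltonian vectors at $p$ of the elements of $R^G$. The map $d\pi:W\to T_{\pi(p)}\cL$ is surjective, and it pulls $\omega_\cL$ back to $\omega|_W$. Indeed, on $T_pC$ this is the claim, and for both forms pairing with the Hamiltonian vector of $f$ is given by $df$. Since $W$ is coisotropic, $W^\perp=\ker(d\pi|_W)$, and this space has dimension $n-\frac12\dim\cL$. But $W^\perp\subseteq(T_pC)^\perp\subseteq T_pC$. So $W^\perp$ is the kernel of $d\pi$ on $T_pC$, which gives \eqref{eq:dim}.

A subspace on which $\omega$ has rank $r$ has dimension at most $n+r/2$, with equality only if it is coisotropic. By the claim, each component of $\mu^{-1}(0)\cap\pi^{-1}(\cL)$ has dimension at most $n+\frac12\dim\cL$, and is coisotropic in case of equality. Its closure is a component of $\mu^{-1}(0)\cap\pi^{-1}(\overline{\cL})$, hence flow-stable. Conversely, if $C$ is basic then $\overline{\pi(C)}$ is Poisson, so it equals $\overline{\cL}$, and \eqref{eq:dim} gives $\dim C=n+\frac12\dim\cL$.
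\end{proof}

\subsection{Flow Modules}
A {\em flow module} is a finitely generated $G$-equivariant $R$-module $F$, supported in $\mu^{-1}(0)$, with a $G$-linear operator $\nabla_f$ for each $f\in R^G$ such that $\nabla_f(rm)=\{f,r\}m+r\nabla_fm$. Its support is flow-stable.

\begin{lemma}\label{lem:flow}
Let $F$ be a flow module with $\dim\pi(\supp F)\leq d$.
\begin{enumerate}
\item Outside $\partial_d$, each $R^G$-module $F_V$ is an iterated extension of vector bundles on $d$-dimensional leaves.
\item The $R^G$-module $\Gamma(\Spec R^G\smallsetminus\partial_d,F_V)$ is finitely generated.
\item Let $K$ be a flow-stable support condition that supports no nonzero submodule of $F$. Let $N$ be a finitely generated equivariant $R$-module supported in $K$. If $p+\dim\pi(\supp N)\leq d$, then $\Ext^p_R(N,F)$ vanishes over the complement of $\partial_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
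The set $Z=\pi(\supp F)$ is Poisson, so $Z\smallsetminus\partial_d$ is a disjoint union of $d$-dimensional leaves. The graded pieces of the $I_Z$-adic filtration of $F_V$ inherit the operators $\nabla_f$. Hamiltonian vector fields span the tangent bundle of a leaf. So on these leaves the pieces locally admit connections, and are therefore locally free. This proves (1). The boundary of a leaf has codimension at least two in its closure. Hence the sections of a vector bundle on the leaf form a finite module over the normalization of the closure, and (2) follows.

For (3), we may assume $I_KN=0$ by d\'evissage. The modules $F^b=\Ext^b_R(R/I_K,F)$ are flow modules supported in $\supp F$: to define $\nabla_f$, apply functoriality of $\Ext$ to the automorphism $1+\epsilon\{f,-\}$ of $R[\epsilon]/(\epsilon^2)$. By hypothesis $F^0=0$.

Put $e=d-\dim\pi(\supp N)$, and localize at a point $z\in\pi(\supp N)$ of a $d$-dimensional leaf $\cL$. There are $e$ elements of $R^G$ that kill $N$ and form a regular sequence in $\cO_{\cL,z}$. By (1), they form a regular sequence on each isotypic component of $F^b_z$, hence on $F^b_z$. Thus $\Ext^a_{R/I_K}(N,F^b)_z=0$ unless $a\geq e$ and $b\geq1$. The change-of-rings spectral sequence now gives (3).
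\end{proof}

\section{Equivariant $\D$-Modules and Harish-Chandra Bimodules}
In this section we describe $\cC$ as a module category and prove two vanishing statements for bimodules.

\subsection{A Projective Generator}
Let $D$ be the ring of differential operators on $X$, filtered by order, and let $A=D^G$. A finitely generated $A$-module $Y$ has an associated variety $\Var(Y)\subseteq\Spec R^G$, of dimension $\GK Y$ \cite{MS}.

Let $\cW$ be the category of $D$-modules with a compatible rational $G$-action. The objects $D\otimes V$ are projective and represent $M\mapsto M_V$. Every finitely generated object has a finite resolution by summands of such objects. The algebra $\cR_V=\End_\cW(D\otimes V)^{\rm op}$ is filtered, with $\gr\cR_V$ finite over the central subalgebra $R^G$. It is thus Noetherian and finite over $A$ on both sides.

For finitely generated $M\in\cW$, put $d(M)=\dim\pi(SS(M))$. We have $\Var(M_V)\subseteq\pi(SS(M))$. Equality holds if $M$ is generated by copies of summands of $V$, as one sees from the good filtration that such generators define.

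For $\xi\in\fg$, let $\gamma(\xi)$ be the difference between the derivative of the $G$-action and the action of $\xi$ through the $c$-twisted quantum comoment map. This operator is $D$-linear, and $\cC\subseteq\cW$ is the full subcategory where $\gamma=0$. Let $P(V)$ be the space of $\gamma(\fg)$-coinvariants of $D\otimes V$. It represents $M\mapsto M_V$ on $\cC$.

\begin{prop}\label{prop:gen}
For some $V_0$, the object $P=P(V_0)$ is a projective generator of $\cC$. The two-sided ideals of $\cA=\End(P)^{\rm op}$ satisfy the descending chain condition.
\end{prop}
\begin{proof}
Let $G$ act on $\C[G]$ by left translation. Then $\Delta=P(\C[G])$ is a generator of $\cC$. Regard $D\otimes\C[G]$ as the algebra of regular functions $G\to D$. For $a\in D$ the function $g\mapsto g\cdot a$ is invariant. Right multiplication by these functions gives a right action of $D$ by $\cW$-endomorphisms, which descends to $\Delta$.

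The operators $\gamma(\xi)$ and multiplication by $\C[G]$ give an action of the differential operators on $G$, commuting with both actions of $D$. So $D\otimes\C[G]$ is a $\D$-module on $X\times G\times X$ (a right module in the last variable). It is holonomic, because the filtration by order is good, with associated graded $R\otimes\C[G]$ of dimension $2n+\dim G$. Now $\Delta$ is the top cohomology of its direct image to $X\times X$. Hence $\Delta$ is holonomic, and has finite length as a $D$-bimodule.

Consequently, the subobjects of $\Delta$ that are stable under all endomorphisms satisfy both chain conditions. The traces of the $P(V)$ form a directed family of such subobjects with union $\Delta$, so one of them is $\Delta$. This gives $V_0$. Finally, identifying $\cC$ with $\cA$-modules, the map $I\mapsto I\Delta$ embeds the ideals of $\cA$ among such subobjects.
\end{proof}

From now on we identify $\cC$ with $\cA$-modules by $M\mapsto M_{V_0}$. The algebra $\cA$ is a quotient of $\cR_{V_0}$, and $\cA/I$ corresponds to $P/PI$.

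\subsection{Duality and Bimodules}\label{sec:duality}
For a finitely generated $D$-module $N\neq0$, write $N^q=\Ext_D^q(N,D)$ and $j=\codim SS(N)$. We use the following standard facts \cite{Bj, Ga}.
\begin{enumerate}
\item[(D1)] The variety $SS(N)$ is coisotropic.
\item[(D2)] One has $SS(N^q)\subseteq\supp\Ext^q_R(\gr N,R)$. So $N^q=0$ for $q<j$, and $SS(N^q)$ is a subset of $SS(N)$ of codimension at least $q$ in $T^*X$. Moreover, $SS(N^j)$ lies in the union of the components of $SS(N)$ of codimension $j$.
\item[(D3)] The module $N^j$ is nonzero, and all its nonzero submodules have singular support of codimension $j$. The cokernel of the natural map $N\to(N^j)^j$ has singular support of larger codimension.
\end{enumerate}

\begin{defn}
A {\em Harish-Chandra (HC) bimodule} is a finitely generated $E\in\cW$ with $SS(E)\subseteq\mu^{-1}(0)$, together with a right action of $A$ by endomorphisms, such that some $G$-stable good filtration satisfies $ae-ea\in F_{k+l-1}E$ for $a\in F_kA$ and $e\in F_lE$.
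\end{defn}

Commutators make $\gr E$ a flow module, so the components of $SS(E)$ are basic. Each $E_V$ is finitely generated over $A$ on both sides, with the same associated variety. Every $P/PI$ is an HC bimodule, being a quotient bimodule of $D\otimes V_0$. The definition, and the rest of this section, have mirror versions with left and right exchanged. We denote Rees algebras and modules by a tilde, and the Rees parameter by $\hbar$.

\begin{lemma}\label{lem:dualHC}
If $E$ is an HC bimodule, then each $E^q$ is an HC bimodule in the mirror sense.
\end{lemma}
\begin{proof}
The module $Y=\Ext^q_{\wt D}(\wt E,\wt D)$ induces a good filtration on $E^q=Y/(\hbar-1)Y$. The quotient $Y/\hbar Y$ embeds in $\Ext^q_R(\gr E,R)$, where the two actions of $R^G$ agree.
\end{proof}

\subsection{Two Vanishing Statements}
Let $E$ be an HC bimodule and let $N\in\cW$ be finitely generated. Then $\Ext^p_\cW(N,E)$ is a right $A$-module, and is a subquotient of some $E_V$.

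\begin{prop}\label{prop:van1}
If $p+d(N)<d$, then $\Ext^p_\cW(N,E)$ is killed by a two-sided ideal $\fa\subseteq A$ with $\GK A/\fa<d$.
\end{prop}
\begin{proof}
Choose $V$ so that $N$ has a resolution by summands of $D\otimes V$, and put $\cR=\cR_V$. Then $\Ext^p_\cW(N,E)=\Ext^p_\cR(N_V,E_V)$. Since $\cR$ is finite over $A$, we have $\GK_\cR N_V\leq d(N)$.

By \cite[Theorem 8.1]{YZ}, a nonnegatively filtered algebra whose associated graded is finite over a finitely generated center has an Auslander dualizing complex, with canonical dimension equal to $\GK$. For $\cR$ this gives a duality $\mathsf{D}$ between the bounded derived categories of finitely generated left and right modules, with two properties. For every module $Y$, the complex $\mathsf{D}Y$ lies in degrees $\geq-\GK Y$, and $\GK H^{-i}(\mathsf{D}Y)\leq i$.

Put $Y_i=H^{-i}(\mathsf{D}E_V)$. The group $\Ext^p_\cR(N_V,E_V)=\Hom(\mathsf{D}E_V,(\mathsf{D}N_V)[p])$ has a finite $A$-stable filtration by subquotients of the groups $\Hom(Y_i[i],(\mathsf{D}N_V)[p])$. These vanish unless $i\leq p+d(N)<d$. Now $A$ acts on the finitely generated $\cR$-module $Y_i$ by endomorphisms. By \cite[Lemma 5.3]{KL}, it acts through a quotient of Gelfand--Kirillov dimension at most $\GK_\cR Y_i\leq i$. Take $\fa$ to be a product of the annihilators of the $Y_i$ with $i<d$.
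\end{proof}

The second statement gains one degree. It rests on a filtration of $E$ that need not be good, but is good on each isotypic component.

\begin{lemma}\label{lem:lattice}
Suppose that $d(E)\leq d$. Let $K\supseteq\pi^{-1}(\partial_d)$ be a flow-stable support condition such that no nonzero submodule of $E$ has singular support in $K$. Then there is a graded $G$-stable $(\wt D,\wt A)$-bimodule $\Lambda$, with $\wt E\subseteq\Lambda\subseteq\wt E[\hbar^{-1}]$, such that:
\begin{enumerate}
\item The two actions of $\wt A$ on $\Lambda/\hbar\Lambda$ agree. This $R$-module is an increasing union of flow modules supported in $SS(E)$, and has no nonzero submodule supported in $K$.
\item For each $V$, we have $\Lambda_V\subseteq\hbar^{-k}\wt E_V$ for some $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\fk\subseteq\wt D$ be the preimage of $I_K$, and set
\[
\Lambda=\{e\in\wt E[\hbar^{-1}]\;|\;\fk^me\subseteq\wt E\text{ for some }m\}.
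\]
This is a graded $G$-stable bimodule. For $a\in\wt A$, flow-stability gives $\hbar^{-1}[a,\fk^m]\subseteq\fk^m$. So the operators $e\mapsto\hbar^{-1}(ae-ea)$ preserve $\Lambda$, and also the finitely generated modules $\Lambda_k=\Lambda\cap\hbar^{-k}\wt E$. Each $\Lambda_k$, for $k\geq0$, is the Rees module of a good filtration on $E$. Its image $F_k$ in $\Lambda/\hbar\Lambda$ is therefore a flow module supported in $SS(E)$. Since $\fk$ is finitely generated, it kills no nonzero element of $\wt E[\hbar^{-1}]/\Lambda$. This module contains $\hbar^{-1}\Lambda/\Lambda\cong\Lambda/\hbar\Lambda$, which proves (1).

The length of $(F_k)_V$ at the generic point of a $d$-dimensional leaf is at most the multiplicity of $E_V$ there. So these lengths are constant for $k\geq k_0$, say. By Lemma \ref{lem:flow}(1), $(F_k/F_{k_0})_V$ is then supported in $\partial_d$. By part (1), it follows that $(\Lambda/\hbar\Lambda)_V$ embeds in $\Gamma(\Spec R^G\smallsetminus\partial_d,(F_{k_0})_V)$. Hence it is finitely generated, by Lemma \ref{lem:flow}(2).

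Next, $\bigcap_k\hbar^k\Lambda$ is a graded $\wt D[\hbar^{-1}]$-module, so it equals $E'[\hbar^{\pm1}]$ for a submodule $E'\subseteq E$. For the induced filtration, $\gr E'\cong\hbar^{-1}\wt E'/\wt E'$ embeds in $\Lambda/\wt E$. Thus $SS(E')\subseteq K$, and $E'=0$.

The grading of $\Lambda_V/\hbar\Lambda_V$ is bounded below, so elements of $\Lambda_V$ of very negative degree lie in $\bigcap_k\hbar^k\Lambda=0$. The graded Nakayama lemma now shows that $\Lambda_V$ is finitely generated over $\wt A$. This gives (2).
\end{proof}

\begin{prop}\label{prop:van2}
In the situation of Lemma \ref{lem:lattice}, suppose that $SS(N)\subseteq K$ and $p+d(N)\leq d$. Then $\Var\big(\Ext^p_\cW(N,E)\big)\subseteq\partial_d$.
\end{prop}
\begin{proof}
Resolve $\wt N$ by modules $\wt D\otimes V_i$, with $V_i$ graded and finite-dimensional, and take equivariant homomorphisms to $\Lambda$. By Lemma \ref{lem:lattice}(2), we obtain a complex of finitely generated right $\wt A$-modules $\Lambda_{V_i}$. Its $p$th cohomology $Y$ satisfies
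\[
Y/(\hbar-1)Y=\Ext^p_\cW(N,E),\qquad Y/\hbar Y\subseteq\Ext^p_R(\gr N,\Lambda/\hbar\Lambda)^G.
\]
The last module vanishes outside $\partial_d$, by Lemmas \ref{lem:lattice}(1) and \ref{lem:flow}(3).
\end{proof}

\section{Singular Supports of Prime Quotients}
We now prove the statement on which Theorem \ref{thm:main} rests.

\begin{thm}\label{thm:prime}
Let $M\in\cC$ be a coherent module whose annihilator $\fp\subset\cA$ is prime, and let $B=P/P\fp$. Then $SS(B)$ is the smallest flow-stable set containing $SS(M)$. All its irreducible components dominate the closure of one and the same leaf.
\end{thm}

\subsection{Strategy of Proof}
Let $K$ be the smallest flow-stable set containing $SS(M)$. It is a support condition, because $G$ and the dilations permute the flow-stable sets. Since $M$ is a quotient of a sum of copies of the HC bimodule $B$, we have $K\subseteq SS(B)$. Put $d=d(B)$ and $j=\codim SS(B)$. By Proposition \ref{prop:dim}, $j=n-d/2$.

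We study the left $A$-module $M_{V_0}=\Hom_\cW(B,M)$ by dualizing both arguments. The functor $\RHom_D(-,D)$ is a duality between the bounded derived categories of finitely generated left and right modules with compatible $G$-action. Truncating both duals, we find that $M_{V_0}$ has a finite $A$-stable filtration by subquotients of the modules
\begin{equation}\label{eq:terms}
\Ext^{i-q}(M^i,B^q),\qquad q\geq j.
\end{equation}
Here $\Ext$ is taken in the mirror version of $\cW$, and $B^q$ is an HC bimodule by Lemma \ref{lem:dualHC}.

Each component of $SS(M^i)$ has codimension at least $i$ and maps generically to a leaf of dimension at most $d$. So \eqref{eq:dim} gives $d(M^i)\leq n-i+d/2$, that is,
\begin{equation}\label{eq:ineq}
(i-q)+d(M^i)\leq d-(q-j)\leq d.
\end{equation}
The first inequality is strict if $\pi(SS(M))\subseteq\partial_d$. We will apply the two vanishing statements to \eqref{eq:terms} in turn.

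We also need a consequence of Goldie's theorem. A nonzero ideal of the prime Noetherian ring $\cA/\fp$ contains a regular element. Therefore:
\begin{enumerate}
\item[($*$)] A nonzero subobject of $B$ that is stable under $\End(B)$ contains a copy of $B$.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:prime}}
\subsubsection{Step 1: $\pi(SS(M))$ Is Not Contained in $\partial_d$}
Otherwise, Proposition \ref{prop:van1} applies to every module \eqref{eq:terms}. So $M_{V_0}$ is killed by an ideal $\fa\subseteq A$ with $\GK A/\fa<d$. Then $\fa$ maps into $\fp$, and $B_{V_0}=\cA/\fp$ is finite over $A/\fa$. This contradicts $d(B)=d$.

\subsubsection{Step 2: A Submodule of $B^j$}
Put $K'=K\cup\pi^{-1}(\partial_d)$, and let $T$ be the largest submodule of $B^j$ with singular support in $K'$. We claim that $T\neq0$.

For $q>j$, the components of $SS(B^q)$ are basic of codimension greater than $j$, so they lie over $\partial_d$. The modules \eqref{eq:terms} with $q>j$ therefore have associated variety in $\partial_d$. If $T=0$, the same holds for $q=j$, by \eqref{eq:ineq} and Proposition \ref{prop:van2}. Then $\pi(SS(M))=\Var(M_{V_0})\subseteq\partial_d$, contrary to Step 1.

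\subsubsection{Step 3: $SS(B)=K$}
Consider the composite $\phi:B\to(B^j)^j\to T^j$. The cokernel of the second map embeds in $(B^j/T)^{j+1}$. By (D2) and (D3), the singular support of the cokernel of $\phi$ has codimension greater than $j$, and so that of its image has codimension $j$.

The submodule $T$ is stable under $G$ and under all endomorphisms, so $\ker\phi$ is stable under $\End(B)$. If $\ker\phi$ were nonzero, then by ($*$) it would have the same multiplicities as $B$ in codimension $j$, leaving none for the image. Thus $\phi$ is injective.

By (D2), $SS(B)$ now lies in the union of the components of $SS(T)$ of codimension $j$. These are components of $SS(B)$, hence basic, and so they dominate $d$-dimensional leaves. They lie in $K'$ but not in $\pi^{-1}(\partial_d)$, so they lie in $K$. Therefore $SS(B)=K$, and each of its components dominates a $d$-dimensional leaf.

\subsubsection{Step 4: There Is Only One Leaf}
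Let $\cL$ be one of these leaves, and put $K''=\pi^{-1}(\cL\cup\partial_d)$. Suppose that no nonzero submodule of $B$ has singular support in $K''$. Then Lemma \ref{lem:lattice} gives a good filtration on $B_{V_0}$ whose associated graded has no nonzero submodule supported in $\overline{\cL}$. This is impossible, since $\overline{\cL}$ is a component of its support. So the largest submodule of $B$ with singular support in $K''$ is nonzero. By ($*$), $SS(B)\subseteq K''$. \hfill\qedsymbol

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:bounded}}
We pass from prime ideals to idempotent ideals, and from these to adjoint functors. We take $K_0=\emptyset$ unless stated otherwise.

\subsection{The Abelian Category}
\begin{prop}\label{prop:abelian}
\mbox{}
\begin{enumerate}
\item If $K$ is flow-stable, then $\cC_K$ consists of the modules killed by an ideal $I=I^2$ of $\cA$.
\item If $\cC_K$ is closed under products in $\cC$, then $K_c$ is a union of basic subvarieties.
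\end{enumerate}
\end{prop}
\begin{proof}
(1) The ideals $I$ with $\cA/I\in\cC_K$ are closed under finite intersections. By Proposition \ref{prop:gen} there is a smallest one, $I$. Every module killed by $I$ lies in $\cC_K$. In particular $\cA/I^2\in\cC_K$, so $I=I^2$. The annihilator of a simple module is prime, so by Theorem \ref{thm:prime}, $I$ kills every simple object of $\cC_K$. Suppose $N\in\cC_K$ is coherent and $IN\neq0$. Then $IN$ has a simple quotient $L\in\cC_K$, and $IL=L$ because $I^2N=IN$. This is a contradiction.

(2) Let $I$ be the intersection of the annihilators of the objects of $\cC_K$. Then $\cA/I$ embeds in a product of such objects, so it lies in $\cC_K$. Hence $K_c$ is the singular support of the HC bimodule $P/PI$.
\end{proof}

\subsection{The Left Adjoints}
The functor $M\mapsto M_{V_0}$ on $\bD$ is continuous and $t$-exact, and it is conservative by Proposition \ref{prop:gen}. It is represented by the object $\bP$ induced from $\cO_X\otimes V_0$ (cf.\ \cite{BGR}). This object is coherent, since its underlying complex is the Chevalley--Eilenberg complex $D\otimes\bigwedge^\bullet\fg\otimes V_0$. Thus $\bP$ is a compact generator, and $\bD$ is the category of dg modules over $\bA=\RHom(\bP,\bP)^{\rm op}$. The dg algebra $\bA$ has cohomology in degrees $\leq0$, and $H^0\bA=\cA$. In particular, products in $\bD$ are $t$-exact.

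\begin{prop}\label{prop:triangle}
If $K$ is flow-stable, then $i^*$ and $j_!$ exist. They take coherent objects to bounded above objects with coherent cohomologies.
\end{prop}
\begin{proof}
Take $I$ as in Proposition \ref{prop:abelian}(1), and put $\overline{\cA}=\cA/I$. Call a left or right dg module {\em null} if $I$ kills its cohomology. Since $I=I^2$, null modules are closed under cones and colimits. The null left modules form $\bD_K$. In this proof $\otimes$ is the derived tensor product over $\bA$.

Let $\bI$ be the fiber of the bimodule map $\bA\to\overline{\cA}$. The right module $\overline{\cA}\otimes\bI$ is null, being the fiber of $\overline{\cA}\to\overline{\cA}\otimes\overline{\cA}$. Its $H^0$ is $I/I^2=0$. By d\'evissage, $-\otimes\bI$ takes null right modules in degrees $\leq-k$ to null right modules in degrees $\leq-k-1$. So $\overline{\cA}\otimes\bI^{\otimes k}$, which is the cone of $\bI^{\otimes(k+1)}\to\bI^{\otimes k}$, lies in degrees $\leq-k$.

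The tower $\bI^{\otimes k}$ thus stabilizes in each degree. Let $\bJ$ be its homotopy limit, and let $\bQ=\cone(\bJ\to\bA)$. Comparing $\bJ$ with $\bI^{\otimes k}$ for large $k$ gives three facts. First, $\overline{\cA}\otimes\bJ=0$. Second, $\bQ$ is null as a left module. Third, the left module $\bJ$ is bounded above with coherent cohomologies. For the last, note that a left module of this kind has a free resolution that is finite in each degree, so $\bI\otimes-$ preserves the property.

The first fact gives $\RHom(\bJ,N)=0$ for every $\overline{\cA}$-module $N$. The same follows for all null $N$, since $\bJ$ is bounded above and $N=\lim\tau^{\geq-k}N$. So in the triangle
\[
\bJ\otimes M\longrightarrow M\longrightarrow\bQ\otimes M\xrightarrow{[1]}
\]
the last term lies in $\bD_K$ and the first is left orthogonal to $\bD_K$. Hence the adjoints exist, with $j_!j^*=\bJ\otimes-$ and $i_*i^*=\bQ\otimes-$. The finiteness assertion follows from the third fact, since every Noetherian object of $\cC/\cC_K$ lifts to a coherent module.
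\end{proof}

\subsection{Verdier Duality}
Verdier duality $\vD$ exchanges the coherent objects for $c$ with those for a dual twist $c^\vee$. It takes modules to complexes in a fixed range of degrees $[-a,a]$. It preserves the singular support of a complex, so $K_c=K_{c^\vee}$. It also preserves compactness, since it takes an object induced from $\cO_X\otimes V$ to a shift of an object induced from an equivariant vector bundle.

\begin{lemma}\label{lem:verdier}
\mbox{}
\begin{enumerate}
\item If $K$ is flow-stable and $M$ is coherent, then $i^!M$ has coherent cohomologies. If $i^!M$ is also bounded, then $i_*i^*\vD M\simeq\vD i_*i^!M$.
\item Let $K$ be any support condition. If $i^!M$ has coherent cohomologies for every coherent $M$, then $K_c$ is a union of basic subvarieties.
\end{enumerate}
\end{lemma}
\begin{proof}
The functor $i^!$ is left $t$-exact, so $i^!M$ is bounded below.

(1) The object $Y_k=\tau^{\geq-k}i_*i^*\vD M$ is coherent by Proposition \ref{prop:triangle}. For coherent $N\in\cC_K$ and $p\leq k-a$, we have
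\[
\Hom(N,(\vD Y_k)[p])=\Hom(Y_k,(\vD N)[p])=\Hom(\vD M,(\vD N)[p])=\Hom(N,M[p]).
\]
Hence the cone of $\vD Y_k\to i_*i^!M$, a bounded below object of $\bD_K$, lies in degrees $\geq k-a$. Letting $k$ grow proves the first assertion.

If $i^!M$ is bounded, consider the cone of $i_*i^*\vD M\to\vD i_*i^!M$. It is supported in $K$ and bounded above, and it has coherent cohomologies. It has no nonzero maps to coherent objects supported in $K$. So it vanishes.

(2) Let $M'$ be a coherent module of twist $c^\vee$, and put $Y=\vD(\tau^{\leq a}i_*i^!\vD M')$. By duality, each map from $M'$ to a coherent module supported in $K$ factors through $M'\to Y$, hence through $M'\to H^0Y$. So any map from $M'$ to a product of modules supported in $K$ has image supported in $K$. Now apply Proposition \ref{prop:abelian}(2) to $c^\vee$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The equivalence of (1) and (2) is formal \cite[Section 3.1]{MN}, and (5) implies (4) by Proposition \ref{prop:dim}.

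First let $K_0=\emptyset$. If $K$ is flow-stable, then Proposition \ref{prop:triangle}, Lemma \ref{lem:verdier}(1) and the triangle $i_*i^!\to\operatorname{Id}\to j_*j^*$ give (1), (3) and the finiteness of all six functors. The same follows from (4), on replacing $K$ by $K_c$. If (1) holds, then $j^*$ preserves products, so $\bD_K$ is closed under products. Products are $t$-exact, so Proposition \ref{prop:abelian}(2) gives (5). Finally, (3) implies (5) by Lemma \ref{lem:verdier}(2).

For general $K_0$, let $\iota^*:\bD\to\bD/\bD_{K_0}$ be the quotient functor, to which the case just proved applies. Put $\overline{\jmath}^*=j^*\iota^*$. Since $\iota_*$ is fully faithful,
\[
\overline{\jmath}_*=\iota_*j_*,\qquad j_*=\iota^*\overline{\jmath}_*,\qquad
\overline{\jmath}_!=\iota_!j_!,\qquad j_!=\iota^*\overline{\jmath}_!,
\]
where in the last two formulas the left side exists if the right side does. Both $\iota^*$ and the left $t$-exact functor $\iota_*$ preserve bounded below objects with coherent cohomologies. So each of (1) and (3) holds for $j^*$ if and only if it holds for $\overline{\jmath}^*$. The finiteness assertions follow from these formulas and the two recollement triangles. \hfill\qedsymbol

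\subsection{Proof of Theorem \ref{thm:bounded}}
Necessity is clear. Suppose that $Q=i_*i^*\bP$ is bounded. It is then coherent, and it lies in degrees $\leq0$. We first show that $Q$ is compact in $\bD$.

Let $p:X\to X/G$ be the projection. By base change and the projection formula, $p_*p^*N=N\otimes\cK$, where $\cK$ is pulled back from the direct image of the constant sheaf along $\operatorname{pt}\to BG$. The complex $\cK$ is bounded. Its cohomologies are the local systems attached to the $\pi_0(G)$-modules $H^k(G)$, so it is dualizable. Dualizing the unit map gives $Q\otimes\cK^\vee\to Q$. The fiber $Y$ of this map is built from the objects $Q\otimes\wt H_k(G)[k]$ with $k\geq0$, so $Y\in\bD_K^{\leq0}$. Thus $\Hom(Q,Y[1])=\Hom(\bP,Y[1])=0$, and the map splits. Hence $\RHom(Q,N)$ is naturally a summand of
\[
\RHom(Q,N\otimes\cK)=\RHom_D(p^*Q,p^*N).
\]
This is continuous in $N$, because $p^*Q$ is perfect. So $Q$ is compact.

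Now $(i_*i^!N)_{V_0}=\RHom(Q,N)$, so $i^!$ and $j_*$ are continuous and have bounded amplitude. By Lemma \ref{lem:verdier}(1) they preserve coherence, and so does $i^*$ for the twist $c^\vee$. Our hypothesis therefore holds for $c^\vee$ as well. Exchanging the twists shows that $i^*$ and $j_!$ preserve coherence for $c$. The functors $i_*$ and $j^*$ always do.

The functors $i^*$, $i_*$, $j_!$ and $j^*$ have continuous right adjoints, so they preserve compactness, for both twists. Then so does $i_*i^!=\vD i_*i^*\vD$, hence so do $i^!$ and $j_*j^*$. Every compact object of $\bD/\bD_K$ is a summand of some $j^*M$ with $M$ compact, so $j_*$ preserves compactness too. \hfill\qedsymbol

\subsection{Proof of Corollary \ref{cor:good}}\label{sec:good}
First let $X$ be affine and $K$ flow-stable, and let $u:X'\to X$ be the preimage of an affine open subset of $Y$. We claim that $u_*$ preserves the property of being supported in $K$.

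The functor $u_*$ is exact, and a module embeds in the sum of its localizations on a finite cover. So we may take $X'=X_f$ with $f\in\C[X]^G$. Equivariant modules on $X_f$ are modules over the Ore localization $\cA_f$. Those supported in $K$ are the modules killed by an ideal $I'$. This ideal contains a finite product of primes containing it, so it suffices to treat modules killed by one such prime $\mathfrak{q}$. The preimage $\fp\subset\cA$ of $\mathfrak{q}$ is prime, since $\cA$ is Noetherian. The restriction of $B=P/P\fp$ to $X_f$ is nonzero and supported in $K$. By the last assertion of Theorem \ref{thm:prime}, with $M=B$, no component of $SS(B)$ lies in $\{f=0\}$. Hence $SS(B)\subseteq K$, which proves the claim.

By the claim, $u^*$ preserves both $\bD_K$ and its left orthogonal. For general $X$, the triangles of Proposition \ref{prop:triangle} therefore glue along a finite affine cover of $Y$. This gives the recollement and the finiteness of $i^*$ and $j_!$. The proof of Lemma \ref{lem:verdier}(1) then gives that of $i^!$ and $j_*$.

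For the converse, Theorem \ref{thm:main} gives a flow-stable set $K_c(Y')$ over each affine open $Y'\subseteq Y$. If $Y''\subseteq Y'$, the closure of $K_c(Y'')$ over $Y'$ is flow-stable and contained in $K$. The claim then shows that $K_c(Y')$ restricts to $K_c(Y'')$. These sets glue to $K^\flat$. \hfill\qedsymbol

\begin{remark}\label{rem:elliptic}
Let $X$ be an elliptic curve, $G$ trivial and $K$ the zero section. The Hamiltonian vector fields of all global functions on $T^*X=X\times\mathbb{A}^1$ preserve $K$. If $i^*$ existed, every coherent module would have a largest quotient supported in $K$, and this would be a connection of finite rank. But $\D\otimes\cO(-x)$ surjects onto each of the infinitely many connections of rank one. So affineness cannot simply be dropped from Theorem \ref{thm:main}.
\end{remark}

\section{Torus Actions and Lopsided Sets}
In this section we deduce Theorem \ref{thm:torus} from Theorem \ref{thm:bounded}. We use the following facts \cite{La, BCDK}; see also \cite[Section 3.1]{CCMW}. Complements, coordinate projections and intersections with faces of lopsided sets are lopsided, and a lopsided set spans a connected subgraph of the cube.

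\subsection{Reduction to the Cube}
Let $\cZ$ be the $m$th tensor power of the path algebra of the quiver $0\rightleftarrows1$. It has idempotents $e_s$ for $s\in\{0,1\}^m$. Each $e_s\cZ e_{s'}$ is free of rank one over the central subalgebra $\C[t_1,\dots,t_m]$, where $t_i$ is the sum of the two paths of length two in the $i$th factor. For $S\subseteq\{0,1\}^m$, put $e=\sum_{s\in S}e_s$ and
\[
Q(S)=\cone\big(\cZ e\otimes^{\mathbb{L}}_{e\cZ e}e\cZ\longrightarrow\cZ\big).
\]
In the situation of Theorem \ref{thm:torus}, let $F(z)=\{i\,|\,z_i\in\Z\}$, and let $S_z$ be the projection of $S$ to $\{0,1\}^{F(z)}$.

\begin{lemma}\label{lem:reduce}
The set $K$ is truncative if and only if $Q(S_z)$ is bounded for all $z$ with $z|_\fg=c$.
\end{lemma}
\begin{proof}
Since $D$ is free over $\C[x_1\partial_1,\dots,x_n\partial_n]$, we have $\bA=\cA$. Grade $D$ by $\Z^n$. On a graded module, let $h_i$ act in degree $k\in\Z^n$ by $k_i-x_i\partial_i$. These are natural endomorphisms. Let $\cG$ be the category of graded modules on which $h|_\fg=c$. (The sign convention for $c$ is immaterial, since $F(-z)=F(z)$.)

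Lifting $V_0$ to $\Gm^n$ grades $\cA$ by the characters of $\Gm^n/G$, and $\cG$ is the category of graded $\cA$-modules. The ideal $I$ is homogeneous, being stable under commutators with the $x_i\partial_i$. So the construction of Proposition \ref{prop:triangle} lifts to the derived category of $\cG$. Both $\bD_K$ and its left orthogonal are closed under colimits, so $i_*i^*$ commutes with localization of $\C[h]$ at a point $z$.

After this localization, $x_i$ and $\partial_i$ are isomorphisms between the adjacent degrees with $i$th coordinates $k_i-1$ and $k_i$, unless $k_i=z_i$. Hence the localized category consists of the modules over $\cZ\otimes_{\C[t]}\cO_z$. Here $\cZ$ has one factor for each $i\in F(z)$, the ring $\cO_z$ is the local ring of $\{h|_\fg=c\}$ at $z$, and $t_i\mapsto z_i-h_i$.

The simple module indexed by $s\in\{0,1\}^{F(z)}$ is an external product. Its factors are $\C[x_i]$ or $\C[\partial_i]$ for $i\in F(z)$, and $x_i^{-z_i}\C[x_i^{\pm1}]$ otherwise. Its singular support is the union of the $\sL_{s'}$ with $s'$ projecting to $s$. So it is supported in $K$ exactly when $s\notin S_z$. The modules supported in $K$ are closed under subquotients, extensions and products. By Krull's intersection theorem, they are therefore the modules killed by the idempotent $e$ of $S_z$.

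It follows that $i_*i^*$ takes the regular module to $Q(S_z)\otimes^{\mathbb{L}}_{\C[t]}\cO_z$. The cohomologies of $Q(S_z)$ are finitely generated graded $\C[t]$-modules. The ring $\cO_z$ is the quotient of a faithfully flat local $\C[t]_{(t)}$-algebra by a regular sequence of length $\dim G$. By Nakayama's lemma, the tensor product is bounded if and only if $Q(S_z)$ is. Only finitely many sets $S_z$ occur, so the bound is then uniform in $z$. Now apply Theorem \ref{thm:bounded}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:torus}}
It remains to show that $Q(S)$ is bounded if and only if $S\subseteq\{0,1\}^m$ is lopsided. For $a\leq b$ in $\Z^m$, consider the poset
\[
S[a,b]=\{k\in\Z^m\;|\;a\leq k\leq b,\ (k\bmod2)\in S\}.
\]
The algebra $\cZ$ has a basis indexed by the pairs $a\leq b$ modulo $2\Z^m$. The reduced bar resolution, relative to the idempotents, identifies $Q(S)$ with the direct sum over these pairs of the augmented chain complexes of the posets $S[a,b]$.

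\subsubsection{Step 1: Lopsided Sets}
Let $S$ be lopsided. We show that each $S[a,b]$ is empty or contractible, so that $Q(S)$ lies in degree zero. We use induction on $m$ and then on $\sum(b_i-a_i)$. Passing to a face, we may assume that $a_i<b_i$ for all $i$. We may also assume that $b\notin S[a,b]$, since otherwise there is a greatest element. Let $\varepsilon_i$ be the standard basis vectors.

Suppose that $b-\varepsilon_i\notin S[a,b]$ for some $i$, and let $\rho$ forget the $i$th coordinate. Then $\rho$ maps $S[a,b]$ onto $(\rho S)[\rho a,\rho b]$, which does not contain $\rho b$. For $y$ in this image, the preimage of $\{y'\leq y\}$ is the nonempty poset attached to a strictly smaller box, so it is contractible. By Quillen's Theorem A, $\rho$ is a homotopy equivalence, and we are done by induction.

Otherwise, every neighbor of $b\bmod2$ lies in $S$. The complement of $S$ is connected, so it is this single vertex. Then $S[a,b]$ is covered by the order ideals $S[a,b-\varepsilon_i]$. Their intersection over any nonempty set $J$ of indices has the greatest element $b-\sum_{i\in J}\varepsilon_i$. By the nerve lemma, $S[a,b]$ is contractible.

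\subsubsection{Step 2: Other Sets}
Suppose that $Q(S)$ is bounded but $S$ is not lopsided. The complex attached to the intersection of $S$ with a face is a summand of $Q(S)$. So we may assume that $S$ is nonempty, proper and preserved by the antipodal map $s\mapsto\overline{s}$.

By Lemma \ref{lem:reduce}, $K=\bigcup_{s\notin S}\sL_s$ is truncative for $G=\Gm^m$ acting on $\mathbb{A}^m$, with $c=0$. In this case $\cC$ is the category of modules over $\cZ/(t)$. The indecomposable projective $P_s$ has every simple module as a composition factor, and it is the injective hull of the simple module indexed by $\overline{s}$. So $\RHom(\bD_K,P_s)=0$ for $s\in S$.

Take $r\notin S$. The object $j_!j^*P_r$ is compact, so it lies in the thick subcategory generated by the $P_s$ with $s\in S$. The triangle $j_!j^*P_r\to P_r\to i_*i^*P_r$ therefore splits. The first term is nonzero because $S\neq\emptyset$, and the last is nonzero because $r\notin S$. This contradicts the indecomposability of $P_r$. \hfill\qedsymbol

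\begin{remark}\label{rem:corner}
Take $G=\Gm^n$ and $c=0$. Let $K$ be a closed union of strata in the KN stratification defined by a character and a norm, and suppose that $\Sigma=\{s\,|\,\sL_s\subseteq K\}$ is nonempty. Then $\Sigma$ has a {\em corner}, that is, a vertex lying in only one maximal face contained in $\Sigma$.

Indeed, the stratum through the generic point of $\sL_s$ is indexed by the point $\beta_s$ of an orthant $C_s$ that is nearest to a fixed vector. Choose $s\in\Sigma$ with $\beta=\beta_s$ shortest. Since $K\supseteq Y_\beta$, the set $\Sigma$ contains the face through $s$ in the directions $i$ with $\beta_i=0$. Let $s'$ be the neighbor of $s$ in any other direction. Then $\beta$ is also the nearest point of the convex cone $C_s\cup C_{s'}$, and it does not lie in $C_{s'}$. So $|\beta_{s'}|<|\beta|$, and $s'\notin\Sigma$.

There is a nonempty lopsided set $\Sigma$ without corners, obtained in \cite{CCMW} from a construction of H. T. Hall. By Theorem \ref{thm:torus}, $\bigcup_{s\in\Sigma}\sL_s$ is truncative, although its category is not that of any such union of strata.
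\end{remark}

\end{document}
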